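\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\dS}{\mathrm{dS}^{n+1}}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\hg}{\hat g}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Complete CMC hypersurfaces in de Sitter space]
{Complete spacelike constant mean curvature hypersurfaces in de Sitter space with prescribed Gauss map}
\author{Claude}
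\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete spacelike hypersurfaces of de Sitter space $\dS$ with constant mean curvature $H>1$. The Gauss map puts them in bijection with the local diffeomorphisms into $\Sn$, other than the diffeomorphisms onto $\Sn$ and onto $\Sn$ minus a point. No symmetry or boundary regularity is assumed. For $H<1$ and $n\geq3$, a complete noncompact solution is properly embedded, and its asymptotic boundary has Assouad dimension at most $\frac12\big(n-2-n\sqrt{1-H^2}\big)$. This bound is attained whenever it is an integer. A nonempty compact set is the asymptotic boundary of a solution with some $H<1$ exactly when it has at least two points and Assouad dimension less than $\frac{n-2}{2}$. At the critical value $H=2\sqrt{n-1}/n$, the only complete solutions are spheres and hyperbolic cylinders.
\end{abstract}

\maketitle

\section{Introduction}
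Write $\R^{n+1,1}$ for $\R^{n+2}$ with the Lorentzian form
\[\ip YY=Y_1^2+\cdots+Y_{n+1}^2-Y_{n+2}^2 .\]
De Sitter space is the quadric $\dS=\{\ip YY=1\}$. Let $X:M\to\dS$ be a spacelike immersion of a connected $n$-manifold, $n\geq2$. Its future unit normal $N$ defines the shape operator $A$ by $dN=dX\circ A$. Our subject is the equation
\be\label{cmc}
\ka_1+\cdots+\ka_n=nH
\ee
for the eigenvalues $\ka_i$ of $A$, where $H$ is a constant. After reversing time if necessary, $H\geq0$. We call $X$ complete if its induced metric $g$ is complete. Future infinity is the sphere $\Sn$ of future null rays, and the \emph{Gauss map}
\[\vp=[N+X]:M\to\Sn\]
sends a point to the future endpoint of its normal geodesic.

In 1977 Goddard \cite{Go} conjectured that the complete solutions of \eqref{cmc} are totally umbilic. Montiel \cite{Mo1} proved this for compact $M$. Akutagawa \cite{Ak} proved it for $n=2$, $H\leq1$ (see also Ramanathan \cite{Ra}), and for $n\geq3$ when $H$ is less than
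\[H_n:=\frac{2\sqrt{n-1}}{n}.\]
Outside these ranges the hyperbolic cylinders are counterexamples. Montiel \cite{Mo2} showed that for $n\geq 3$ and $H=H_n$, a complete solution with at least two ends is a hyperbolic cylinder.

This leaves the problem of saying what the complete solutions are. In Minkowski space the corresponding problem was solved by Bonsante--Seppi--Smillie \cite{BSS}, after the work of Treibergs \cite{Tre} and Choi--Treibergs \cite{CT}. In anti-de Sitter space it was solved by Trebeschi \cite{Treb}.

In de Sitter space the following is known for $H>1$. Montiel \cite{Mo3} constructed complete solutions asymptotic to the boundary of a bounded, smooth, mean convex domain of $\R^n\subset\Sn$. Spruck--Xiao \cite{SX} and Guan--Spruck--Xiao \cite{GSX} treated bounded smooth domains without mean convexity, for a class of curvature functions. Andersson--Barbot--B\'eguin--Zeghib \cite{ABBZ} obtained existence and uniqueness in spatially compact de Sitter spacetimes, that is, under a cocompact group action. For $n=2$ the problem is closely related to the theory of surfaces of constant Gauss curvature in $\mathbb H^3$ due to Labourie \cite{La} and Smith \cite{Sm}. We know of no classification for $n\geq3$, and our claim of novelty concerns these dimensions.

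\subsection{Main results}
Say that a local diffeomorphism $\vp:M\to\Sn$ is of \emph{hyperbolic type} unless it is a diffeomorphism onto $\Sn$ or onto the complement of one point.

\begin{theo}\label{thm1}
Let $n\geq2$ and $H>1$.

(1) The Gauss map of a complete solution of \eqref{cmc} is a local diffeomorphism of hyperbolic type.

(2) Every local diffeomorphism $\vp:M\to\Sn$ of hyperbolic type is the Gauss map of exactly one complete solution $X:M\to\dS$ of \eqref{cmc}.

(3) If $\vp$ is the inclusion of a domain $\Omega\subsetneq\R^n$, then $X$ is a proper embedding. In the half-space coordinates \eqref{half} its image is a graph over $\Omega$ with boundary value zero.
\end{theo}

Part (3) solves the asymptotic Dirichlet problem on an arbitrary domain. By uniqueness, $X$ inherits every Lorentz symmetry of $\vp$, so the theorem also applies to conformally flat manifolds with holonomy, compact or not.

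For $H<1$ the data at infinity must be small. The \emph{Assouad dimension} $\dim_A\Lambda$ is the infimum of the $d$ for which there is a constant $C$ with the following property: for $0<r<R$, an $r$-separated subset of $\Lambda$ lying in a ball of radius $R$ has at most $C(R/r)^d$ points. It is at least the Hausdorff dimension, and it equals $j$ for a compact smooth $j$-dimensional submanifold.

\begin{theo}\label{thm2}
Let $n\geq3$.

(1) A complete noncompact solution of \eqref{cmc} with $H_n\leq H<1$ is properly embedded. Its Gauss map is a diffeomorphism onto $\Sn\setminus\Lambda$, where $\Lambda$ has at least two points and
\be\label{dim}
\dim_A\Lambda\leq d(H):=\frac{n-2-n\sqrt{1-H^2}}{2}.
\ee
Whenever $d(H)$ is an integer, some solution gives equality.

(2) Let $\Lambda\subset\Sn$ be compact, with at least two points and $\dim_A\Lambda<\frac{n-2}2$. There is $H_\Lambda<1$ such that for every $H\geq H_\Lambda$, some complete solution of \eqref{cmc} has as its Gauss map the inclusion of $\Sn\setminus\Lambda$.
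\end{theo}

The two parts, together with Akutagawa's theorem, determine exactly which sets occur for some $H<1$. Note that $d(H)$ increases from $0$ at $H=H_n$ to $\frac{n-2}{2}$, the bound of Schoen--Yau \cite{SY} for positive scalar curvature. At the lower endpoint we can drop the hypothesis on the ends in \cite{Mo2}.

\begin{coro}\label{cor}
If $n\geq3$ and $H=H_n$, a complete solution of \eqref{cmc} is a totally umbilic sphere or a hyperbolic cylinder $\mathbb H^1\times\mathbb S^{n-1}$.
\end{coro}

The condition $H>1$ in Theorem \ref{thm1} is sharp. For $H_n<H\leq1$ the Gauss map does not determine the hypersurface (Section \ref{lt}), and we do not list all the solutions in that range.

\subsection{What is taken from \cite{WX}, and what is different}
\subsubsection{The method of \cite{WX}}
Wang and Xiao construct entire hypersurfaces of constant $\sigma_k$ curvature in Minkowski space with given data at infinity. They move symmetric solutions, the semitroughs, by the isometry group, and take upper and lower envelopes as barriers. They then solve for the Legendre transform, which is defined on the prescribed image of the Gauss map. We use both ideas. Hyperbolic cylinders and umbilic hypersurfaces take the place of the semitroughs, and the Legendre transform is a conformal metric on $M$.

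\subsubsection{New difficulties}
Our Gauss map need not be injective and has no regular boundary. Thus the model solutions exist only on pieces of $M$, and we cannot rely on boundary estimates for approximating Dirichlet problems. We deal with the first point by the maximal balls of Kulkarni--Pinkall \cite{KP}. For the second, we replace the transformed equation by a uniformly elliptic one, solve it using interior estimates only, and show by a minimum principle that the solution never meets the modified part. The bound \eqref{dim} comes from a monotonicity formula.

\subsection{Outline}
Section \ref{lt} introduces the Legendre transform and the model solutions. Section \ref{prop} collects properties of complete solutions, and Section \ref{bar} constructs the barriers. Section \ref{ex} proves the existence statements. Theorem \ref{thm1} is completed in Section \ref{un}, and Theorem \ref{thm2} and Corollary \ref{cor} in Section \ref{small}.

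\section{The Legendre transform and the model solutions}\label{lt}
The correspondence in this section is the de Sitter form of Epstein's construction \cite{Ep}; see also \cite{EGM}. Put
\[\ell(x)=\Big(x,\frac{1-|x|^2}2,\frac{1+|x|^2}2\Big),\quad x\in\R^n,\qquad \ell_\infty=(0,-1,1).\]
These null vectors satisfy
\[\ip{\ell(x)}{\ell(y)}=-\tfrac12|x-y|^2,\qquad \ip{\ell}{\ell_\infty}=-1,\qquad \ell_{ij}=\delta_{ij}\ell_\infty .\]
A \emph{chart} is this identification of $\Sn$ with $\R^n\cup\{\infty\}$, composed with a time-preserving Lorentz transformation. The half $\{\ip Y{\ell_\infty}<0\}$ of $\dS$ has coordinates $(y,h)\in\R^n\times(0,\infty)$ given by
\be\label{half}
Y=h^{-1}\Big(\ell(y)-\frac{h^2}2\ell_\infty\Big),\qquad \ip{dY}{dY}=\frac{|dy|^2-dh^2}{h^2}.
\ee

Let $\vp:M\to\Sn$ be a local diffeomorphism. A \emph{conformal metric} on $M$ is one conformal to $\vp^*g_{\Sn}$. Such metrics are exactly the metrics $\hg=\ip{d\xi}{d\xi}$ induced by lifts $\xi$ of $\vp$ to the future light cone. In a chart,
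\[\xi=\ell/w,\qquad \hg=w^{-2}|dx|^2=e^{2u}|dx|^2 .\]
Let $\eta$ be the null vector with $\ip\eta{d\xi}=0$ and $\ip\eta\xi=-2$. Then $d\eta=d\xi\circ B$ for a symmetric Codazzi tensor $B$ of $\hg$, whose eigenvalues we write as $b_1\leq\dots\leq b_n$. Explicitly,
\[\eta=\frac{|Dw|^2}{w}\ell-2w_i\ell_i+2w\ell_\infty,\]
\be\label{B}
B=|Dw|^2I-2wD^2w=e^{-2u}W[u],\qquad W[u]:=2D^2u-2Du\otimes Du+|Du|^2I.
\ee
It follows that the tensor $\tilde B$ of $e^{2f}\hg$ satisfies
\be\label{change}
e^{2f}\tilde B=B+2\nabla^2f-2\,df\otimes df+|\nabla f|^2I,
\ee
with derivatives taken in $\hg$. Since $\nabla^2\xi=\frac12(B\,\xi+\hg\,\eta)$, the Gauss equation shows that the curvature operator of $\hg$ is diagonal in an eigenbasis of $B$, with
\be\label{K}
K_{ij}=-\tfrac12(b_i+b_j).
\ee

Suppose that $B<I$, and set $X=\frac12(\xi-\eta)$, $N=\frac12(\xi+\eta)$. Then $X$ is a spacelike immersion in $\dS$ with future normal $N$ and Gauss map $\vp$, and
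\be\label{corr}
dX=\tfrac12\,d\xi\circ(I-B),\qquad A=(I+B)(I-B)^{-1}.
\ee
Conversely, an immersion with $A>-I$ arises in this way from $\xi=N+X$ and $\eta=N-X$. As $w=\ip X{\ell}$ is a support function, we call $\hg$ the \emph{Legendre transform} of $X$. Equation \eqref{cmc} becomes
\be\label{dual}
\sum_{i=1}^n\frac1{1-b_i}=\tau,\quad b_i<1,\qquad\text{where }\ \tau:=\frac{n(H+1)}2 .
\ee
From now on $H>0$, and
\[\beta:=1-\frac1\tau\in(0,1).\]

There are two families of models.

\emph{Umbilic hypersurfaces.} Each $e\in\dS$ defines an open round ball $\{\ip e\ell>0\}$ of $\Sn$. Its Poincar\'e metric has $w=\ip e\ell$ and $B=I$. For $H>1$, dividing this metric by $\frac{H-1}{H+1}$ gives a solution of \eqref{dual}. For $H=1$, every constant $w$ on $\R^n$ is a complete solution, and all of these have the same Gauss map.

\emph{Hyperbolic cylinders.} For $1\leq m<n$ and $r>0$ let
\[X=(\sinh r\;a,\ \cosh r\;\theta),\qquad (a,\theta)\in\mathbb H^m\times\mathbb S^{n-m}.\]
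The Gauss map is a diffeomorphism onto $\Sn\setminus\mathbb S^{m-1}$, and
\[nH=m\coth r+(n-m)\tanh r .\]
If $m<n/2$, the least value of $H$ is $2\sqrt{m(n-m)}/n$, and at this value $d(H)=m-1$. This proves the last assertion of Theorem \ref{thm2}(1). Each value between the least one and $1$ is taken at two radii, which give different solutions with the same Gauss map.

For $m=1$ the Legendre transform is $e^{2r}$ times the \emph{cylinder metric} with two poles $p,q$. This is given by
\be\label{cyl}
w=\frac{|x-p||x-q|}{|p-q|},\qquad (b_1,\dots,b_n)=(-1,\dots,-1,1),
\ee
and by $w=|x-p|$ if $q=\infty$.

\section{Properties of complete solutions}\label{prop}
We will twice use the Simons formula for a Codazzi tensor $T$. In an orthonormal eigenbasis with eigenvalues $\lambda_i$,
\be\label{simons}
T_{11;ii}-T_{ii;11}=K_{1i}(\lambda_1-\lambda_i).
\ee
At an extremal point, the least eigenvalue is replaced by the smooth function $T(e_1,e_1)$, where $e_1$ is parallel along radial geodesics. Distance functions are handled by Calabi's trick. The first lemma follows the argument of Cheng--Yau \cite{CY} and Treibergs \cite{Tre}.

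\begin{lemm}\label{convex}
A complete solution of \eqref{cmc} has $A\geq0$. Hence $\vp$ is a local diffeomorphism, the Legendre transform $\hg$ is complete, and
\be\label{pinch}
-I\leq B<\beta I,\qquad \Big(\frac{1-\beta}2\Big)^2\hg\leq g\leq\hg .
\ee
\end{lemm}
\begin{proof}
The metric $g$ has $K_{ij}=1-\ka_i\ka_j$, so $\mathrm{Ric}\geq-n^2H^2/4$. Let $\ka_1$ be the least principal curvature and $\mu=-\ka_1$. Where $\mu>0$, formula \eqref{simons} gives
\[\Delta\mu\geq\sum_i(\ka_i+\mu)(1+\mu\ka_i)=nH+n\mu+\mu|A|^2+nH\mu^2\geq\mu^3\]
in the barrier sense. Let $r$ be the distance from a fixed point and $\chi=1-r^2/R^2$, with $R\geq1$. At a positive maximum of $\chi\mu$ on $\{r<R\}$,
\[0\geq\chi\mu^3-2\mu\frac{|\nabla\chi|^2}{\chi}+\mu\Delta\chi .\]
By Laplacian comparison $(\chi\mu)^2\leq C/R$ there. Letting $R\to\infty$ gives $\mu\leq0$. The other assertions follow from \eqref{corr} and \eqref{dual}.
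\end{proof}

\begin{lemm}\label{grad}
Let $X$ be a complete solution, and let $p$ be a future null vector whose ray is not in $\vp(M)$. Put $\rho=-\ip\xi p>0$ and $\rho'=-\ip\eta p\geq0$. Then $\rho'\leq\beta\rho$, and so
\[\tfrac12(1-\beta)\rho\leq-\ip Xp\leq\tfrac12\rho .\]
\end{lemm}
\begin{proof}
In the metric $\hg$ we have $\nabla\rho'=B\nabla\rho$. Expanding $\ip pp=0$ gives $|\nabla\rho|^2=\rho\rho'$. Suppose that $\rho'-\beta\rho=a>0$ at some point, and follow the unit speed integral curve of $-\nabla\rho$ from there. Since $B\leq\beta I$, the function $\rho'-\beta\rho$ does not decrease along the curve, so $|\nabla\rho|^2\geq a\rho$ on it. By completeness the curve exists for all time. But $\sqrt\rho$ decreases along it at a rate of at least $\sqrt a/2$, which is impossible.
\end{proof}

\begin{lemm}\label{graph}
Let $X$ be a complete solution whose Gauss map is a diffeomorphism onto a domain $\Omega$ with $0,\infty\notin\Omega$. Let $E=(0,\dots,0,1)$, $t=-\ip XE$ and $\rho=-\ip\xi E$. Then
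\be\label{height}
|Dw|\leq1,\quad w\leq\dist(\cdot,\p\Omega),\quad \rho=\frac{1+|x|^2}{2w}\geq1,\quad \frac{1-\beta}2\rho\leq t\leq\frac\rho2 .
\ee
The function $t$ is proper, and $X$ is a proper embedding. In the coordinates \eqref{half} its image is the graph of a function $h$ on $\Omega$ with $0<h\leq\dist(\cdot,\p\Omega)$.
\end{lemm}
\begin{proof}
Lemma \ref{grad} with $p=\ell_\infty$ says that $|Dw|^2\leq\beta$. If $w(x)>\dist(x,\p\Omega)$, the segment from $x$ to a nearest boundary point would have finite $\hg$-length. Hence $w\leq\dist(\cdot,\p\Omega)\leq|x|$, and $\rho$ is proper and at least $1$. Since $E=\frac12\ell_\infty+\ell(0)$, Lemma \ref{grad} gives the bounds on $t$.

The formula for $\eta$ shows that $X(x)$ has coordinates
\[h=\frac{2w}{1-|Dw|^2},\qquad y=x+h\,Dw .\]
For $z\notin\Omega$, Lemma \ref{grad} gives $0>\ip X{\ell(z)}=(h^2-|z-y|^2)/2h$. Thus $y\in\Omega$ and $h\leq\dist(y,\p\Omega)$. The map $x\mapsto y$ is a local diffeomorphism because $X$ is spacelike.

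Consider $y_a=x+ah\,Dw$ for $0\leq a\leq1$. We have $|y_a-x|\leq h$, and $y_a\in\Omega$ with $\dist(y_a,\p\Omega)\geq(1-\sqrt\beta)h$. If $y_a$ stays in a compact subset of $\Omega$, then $h$ and $x$ are bounded. Also $x$ stays away from $\p\Omega$, where $h\to0$. So $y_a$ is a proper homotopy, and $x\mapsto y$ is a covering of $\Omega$ of degree one.
\end{proof}

\section{Construction of the barriers}\label{bar}
\subsection{The modified equation}
Fix a smooth convex function $\psi$ on $\R$ that equals $1/(1-b)$ on $[-1,\beta]$ and is affine, with positive slope, near each end of $\R$. The function $F(B)=\sum\psi(b_i)$ on symmetric matrices is smooth, convex and uniformly elliptic. We consider
\be\label{mod}
F(B)=\tau .
\ee
This agrees with \eqref{dual} when $-I\leq B\leq\beta I$. Sub- and supersolutions are continuous conformal metrics $e^{2u}|dx|^2$, understood in the viscosity sense. A subsolution has $F\geq\tau$ for test functions touching $u$ from above, and a supersolution has $F\leq\tau$ for those touching from below.

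Convexity gives $\psi(b)\geq\tau+\tau^2(b-\beta)$, and $\psi(-b)>-(b-\beta)$ for $b\geq\beta$. Since $\tau^2>n^2/4\geq n-1$,
\be\label{key}
\psi(b)+(n-1)\psi(-b)>\tau\qquad\text{for } b\geq\beta .
\ee
In particular, cylinder metrics and Poincar\'e metrics are subsolutions of \eqref{mod}.

\subsection{The subsolution}
Let $\vp$ be of hyperbolic type. A \emph{ball of $M$} is an open set that $\vp$ maps diffeomorphically onto an open round ball of $\Sn$. Let $g_0=w_0^{-2}|dx|^2$ be the pointwise infimum of the Poincar\'e metrics of all balls of $M$. This is the metric of Kulkarni--Pinkall \cite{KP}. The next lemma is essentially contained in \cite{KP} and \cite{ABBZ}; we prove the form we need.

\begin{lemm}\label{KP}
Each $x\in M$ lies in a ball $U$ of $M$ with the following property. In a suitable chart $\vp(x)=0$ and $\vp(U)=\{|y|<1\}$, and
\be\label{sand}
\frac{1-|y|^2}2\leq w_0\leq\frac{1+|y|^2}2\quad\text{on }U .
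\ee
Moreover, $w_0\leq\frac12|y-z||y+z|$ near $x$ for some unit vector $z$.

Consequently $g_0$ is continuous and complete, and it is a subsolution of \eqref{mod}.
\end{lemm}
\begin{proof}
\textbf{Step 1.} We find $U$. Two round balls of $\Sn$ have connected intersection, so $\vp$ is injective on the union of two balls of $M$ that meet. Take a chart with $\vp(x)=\infty$. The union $M_x$ of the balls containing $x$ is then mapped diffeomorphically onto $\Sn\setminus K$, where $K\subset\R^n$ is an intersection of closed Euclidean balls.

If $K$ is empty, then $M=M_x\cong\Sn$. If $K$ is a point, then either $M=M_x$, or $M_x$ has a boundary point in $M$. Such a point is mapped to $K$ and completes $M_x$ to a sphere, which is all of $M$. As $\vp$ is of hyperbolic type, $K$ has at least two points.

Let $D$ be the smallest closed ball containing $K$, and let $Z=K\cap\p D$. The centre of $D$ lies in the convex hull of $Z$. Let $U\subset M_x$ be the preimage of $\Sn\setminus D$.

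We claim that $\vp(U')\cap Z=\emptyset$ for every ball $U'$ of $M$ that meets $U$. Otherwise $\vp$ maps $U\cup U'$ diffeomorphically onto a set containing $\Sn\setminus D$ and a neighbourhood $V$ of some $z\in Z$. Some closed Euclidean ball contains $D\setminus V$ and misses $z$. Its exterior lifts to a ball of $M$ containing $x$, which contradicts $z\in K$.

After an inversion in $\p D$ and a similarity, $\vp(U)$ is the unit ball, $\vp(x)=0$, and $0$ lies in the convex hull of $Z$.

\textbf{Step 2.} We prove the inequalities. The lower bound in \eqref{sand} comes from $U$ itself. Let $U'$ be a ball of $M$ containing a point $y\in U$, with Poincar\'e metric given by $w=\ip e\ell$. By Step 1, $\ip e{(z,0,1)}\leq0$ for all $z\in Z$, and hence for all $z$ in the convex hull of $Z$. This hull contains a segment $\{az:|a|\leq a_0\}$ with $z\in Z$ and $0<a_0<1$.

If $v$ is a future unit timelike vector with $\ip ev\leq0$, then $\ip e\ell\leq-\ip v\ell$ for all future null $\ell$. Indeed, in a frame where $v=(0,1)$ we have $e=(e',e_0)$ with $e_0\geq0$, so $|e'|-e_0\leq1$. Taking $v=(az,0,1)/\sqrt{1-a^2}$ and then the supremum over $U'$, we get
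\[w_0(y)\leq\frac{\frac12(1+|y|^2)-a\,y\cdot z}{\sqrt{1-a^2}}\qquad\text{for }|a|\leq a_0 .\]
The choice $a=0$ gives the upper bound in \eqref{sand}. For $y$ near $0$, the choice $a=2y\cdot z/(1+|y|^2)$ gives $w_0\leq\frac12|y-z||y+z|$.

\textbf{Step 3.} By \eqref{sand}, $w_0$ is continuous at $x$. Also $g_0\geq|dy|^2$ on the compact set $\{|y|\leq\frac12\}$, so the closed $g_0$-ball of radius $\frac14$ about any point is compact. Thus $g_0$ is complete. Finally, $g_0$ is touched from below at every point by a cylinder metric \eqref{cyl}, so it is a subsolution.
\end{proof}

\subsection{The supersolutions}
\begin{lemm}\label{super}
In each of the following cases \eqref{mod} has a supersolution $g_+$ with $g_0\leq g_+\leq Cg_0$.

(1) $\vp$ is of hyperbolic type and $H>1$.

(2) $\vp$ is the inclusion of $\Sn\setminus\Lambda$, with $\Lambda$ as in Theorem \ref{thm2}(2), and $H\geq H_\Lambda$ for a suitable $H_\Lambda<1$.
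\end{lemm}
\begin{proof}
(1) Take $g_+=\frac{H+1}{H-1}g_0$. By \eqref{sand}, it is touched from above at every point by an umbilic solution.

(2) Use chordal distance on $\Sn$ and put $\delta=\dist(\cdot,\Lambda)$. The set $\Sn\setminus\Lambda$ is connected because $\dim_A\Lambda<n-1$. The ball of radius $\delta(\theta)$ about $\theta$ shows that $g_0\leq C\delta^{-2}g_{\Sn}$.

The Poincar\'e metric of a ball missing two points dominates the cylinder metric with those poles, as one sees by sending one pole to $\infty$. Take one pole in $\Lambda$ nearest to $\theta$, and another at distance at least $\frac12\operatorname{diam}\Lambda$ from the first. This gives $g_0\geq c\,\delta^{-2}g_{\Sn}$.

Now consider the potential
\[v(\theta)=\int_{\Sn}|\theta-\theta'|^{2-n}\,\delta(\theta')^{-\frac{n+2}2}\,d\theta' .\]
The ball of radius $\delta(\theta)/2$ about $\theta$ contributes an amount comparable to $\delta(\theta)^{-\frac{n-2}2}$. Fix $d$ with $\dim_A\Lambda<d<\frac{n-2}2$. In a ball of radius $R$, the set $\{\delta\leq r\}$ has measure at most $CR^dr^{n-d}$ for $r\leq R$. Summing over dyadic $r$, the integral of $\delta^{-\frac{n+2}2}$ over such a ball is at most $CR^{\frac{n-2}2}$. Summing over dyadic annuli about $\theta$ of radius $R\geq\delta(\theta)/2$, we obtain
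\[c\,\delta^{-\frac{n-2}2}\leq v\leq C\delta^{-\frac{n-2}2}.\]

The conformal Laplacian of $\Sn$ maps $v$ to a positive multiple of $\delta^{-\frac{n+2}2}$. By the Schauder estimates, $v$ is $C^2$ off $\Lambda$ and $|\nabla^jv|\leq C\delta^{-j}v$ for $j=1,2$. Hence $g_1=v^{\frac4{n-2}}g_{\Sn}$ is comparable to $g_0$, its tensor $B_1$ is bounded, and its scalar curvature $-(n-1)\tr B_1$ has a positive lower bound.

Let $g_+=Lg_1$ with $L$ large. Then $g_+\geq g_0$, its tensor $B_1/L$ has norm less than $\frac13\leq\beta$, and
\[F(B_1/L)=\tr(I-B_1/L)^{-1}\leq n-\frac cL+\frac C{L^2}<n .\]
The bound is independent of $H$. So $g_+$ is a supersolution as soon as $H$ is close enough to $1$, or larger.
\end{proof}

\section{Construction of a convergent sequence}\label{ex}
\begin{prop}\label{exist}
Let $\vp$ be of hyperbolic type and $H>0$. If \eqref{mod} has a supersolution $g_+$ with $g_0\leq g_+\leq Cg_0$, then $\vp$ is the Gauss map of a complete solution of \eqref{cmc}.
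\end{prop}
\begin{proof}
In charts write $g_0=e^{2u_0}|dx|^2$.

\textbf{Step 1.} We lower a supersolution inside a ball. Let $v\geq u_0$ be a supersolution on $M$, and let $D\Subset M$ be a Euclidean ball in some chart. Consider
\be\label{lift}
e^{2u}\Big(F\big(e^{-2u}W[u]\big)-\tau-n\Big)+ne^{2v}=0\ \text{ in }D,\qquad u=v\ \text{ on }\p D .
\ee
For fixed $W$, the derivative of the left side with respect to the value of $u$ is
\[2e^{2u}\Big(\sum_i\big(\psi(b_i)-b_i\psi'(b_i)\big)-\tau-n\Big)\leq-2\tau e^{2u},\]
because $\psi(b)-b\psi'(b)\leq\psi(0)=1$. The variable $x$ enters only through the continuous additive term $ne^{2v}$. So the comparison principle \cite[Theorem 3.3]{CIL} holds for bounded sub- and supersolutions of \eqref{lift}.

The function $v$ is a supersolution of \eqref{lift}. Every subsolution of \eqref{mod} lying below $v$ is a subsolution of \eqref{lift}; this includes $u_0$.

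To attain the boundary values we use exterior Poincar\'e metrics, as in \cite{GLN}. Let $x_0\in\p D$ and $\varepsilon>0$. Let $y$ lie on the outer normal at distance $a$ from $x_0$, and choose $r<a$ so that
\[\log\frac{2r}{|x-y|^2-r^2}\]
equals $v(x_0)-\varepsilon$ at $x_0$. This function is largest on $\bar D$ at $x_0$, and it tends to $-\infty$ away from $x_0$ as $a\to0$. For small $a$ it is therefore a subsolution lying below $v$.

Perron's method \cite[Theorem 4.1]{CIL} now gives a solution $u\in C(\bar D)$ of \eqref{lift}, with $u_0\leq u\leq v$. Extend $u$ by $v$ outside $D$, and call the result $T_Dv$. It is again a supersolution of \eqref{mod}. Inside $D$ this follows from \eqref{lift} and $u\leq v$. Elsewhere, a function touching $T_Dv$ from below also touches $v$ from below.

\textbf{Step 2.} We solve \eqref{mod}. Cover $M$ by countably many such balls, and list them as $D_1,D_2,\dots$ so that each occurs infinitely often. Let $v_0$ correspond to $g_+$ and put $v_j=T_{D_j}v_{j-1}$. The sequence decreases to a function $u\geq u_0$.

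Equation \eqref{lift} is uniformly elliptic in $D^2u$. It is Lipschitz in $u$ on bounded ranges, since $\psi(b)-b\psi'(b)$ is bounded. Replacing the gradient $p$ by $q$ changes it by at most $C(|p|+|q|)|p-q|$. Bounded viscosity solutions of such equations satisfy interior H\"older estimates \cite{Tr1}. Hence $u$ is continuous, and by Dini's theorem the convergence is locally uniform. Passing to the limit in \eqref{lift} shows that $u$ is a viscosity solution of \eqref{mod}.

For this equation, which does not involve $x$, the same structure gives interior $C^{1,\alpha}$ estimates \cite{Tr2,No}. We may then regard $u$ and $Du$ as H\"older coefficients in a convex uniformly elliptic equation for $D^2u$. By \cite[Theorem 8.1]{CC} and the Schauder theory, $u$ is smooth, with interior bounds on all derivatives that depend only on a bound for $|u|$.

Let $\hg=e^{2u}|dx|^2$, so that $g_0\leq\hg\leq Cg_0$. In the charts of Lemma \ref{KP}, all derivatives of $u$ are bounded on $\{|y|\leq\frac14\}$, uniformly in the base point. In particular $B$ is bounded on $M$.

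\textbf{Step 3.} We show that $-I<B<\beta I$. Suppose that $\inf_Mb_1=-b$ with $b\geq1$. Take a minimizing sequence of base points and pass to a limit in the corresponding charts. We obtain a smooth solution of \eqref{mod} on $\{|y|<\frac14\}$ for which $b_1$ attains its minimum $-b$ at $0$.

At that point $B_{11;ii}\geq0$ for every $i$. Differentiating \eqref{mod} twice and using the convexity of $F$ gives $\sum_i\psi'(b_i)B_{ii;11}\leq0$. By \eqref{simons} and \eqref{K},
\be\label{minp}
0\leq\sum_i\psi'(b_i)\big(B_{11;ii}-B_{ii;11}\big)=\frac12\sum_i\psi'(b_i)\,(b_i^2-b^2).
\ee
If $b_n\geq b$, then $F(B)>\tau$ by \eqref{key}. Thus $-b\leq b_i<b$ for all $i$, and \eqref{minp} forces $b_i=-b$ for all $i$. But then $F(B)\leq n\psi(-1)=n/2<\tau$, a contradiction.

Hence $b_i>-1$ on $M$. Each $\psi(b_i)$ is then positive, so $\psi(b_i)<\tau=\psi(\beta)$ and $b_i<\beta$.

It follows that $\hg$ solves \eqref{dual}. By \eqref{corr} it is the Legendre transform of a solution of \eqref{cmc} with Gauss map $\vp$. The induced metric is at least $\frac14(1-\beta)^2g_0$, so it is complete.
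\end{proof}

Together with Lemma \ref{super}, this proves Theorem \ref{thm2}(2) and the existence part of Theorem \ref{thm1}(2).

\section{Uniqueness for $H>1$}\label{un}
When $H>1$ we have $F(0)=n<\tau$. The convex set $\{F\leq\tau\}$ therefore has a gauge
\[\gamma(B)=\inf\{\lambda>0:F(B/\lambda)\leq\tau\}.\]
This function is sublinear and nondecreasing. It equals $1$ where $F=\tau$, and it vanishes when $B\leq0$. The next lemma is a Schwarz lemma in the manner of Yau \cite{Yau}.

\begin{lemm}\label{schwarz}
Let $H>1$. Let $\hg_1$ be a complete smooth conformal metric with $B_1\leq I$, and let $\hg_2=e^{2f}\hg_1$ be a smooth solution of \eqref{mod}. Then $e^{2f}\leq\sup_M\gamma(B_1)$.
\end{lemm}
\begin{proof}
By \eqref{K}, $\hg_1$ has sectional curvature at least $-1$. Let $r$ be the $\hg_1$-distance from a fixed point and $\chi=1-r^2/R^2$, with $R\geq1$. Hessian comparison gives $-\nabla^2\chi\leq(C/R)I$ on $\{r<R\}$, and $|\nabla\chi|^2\leq4/R^2$ there. At a maximum point of $\chi e^f$,
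\[df=-\frac{d\chi}\chi,\qquad \nabla^2f-df\otimes df\leq-\frac{\nabla^2\chi}\chi .\]
So \eqref{change} yields $\chi^2e^{2f}B_2\leq\chi^2B_1+(C/R)I$ at this point. Applying $\gamma$, we get
\[\max\chi^2e^{2f}\leq\sup_M\gamma(B_1)+\frac CR\gamma(I).\]
Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{convex}, the Gauss map of a complete solution is a local diffeomorphism. Its Legendre transform is a complete solution of \eqref{mod} with $B\leq I$.

If $\vp$ were not of hyperbolic type, $M$ would carry a complete round or flat conformal metric. Such a metric has $B_1\leq0$, and Lemma \ref{schwarz} would give $e^{2f}\leq0$. This proves (1).

If two complete solutions have the same Gauss map, Lemma \ref{schwarz} shows that each Legendre transform is at most the other. They are equal, and they determine the immersions. Existence was proved in Section \ref{ex}, so (2) holds. Part (3) is Lemma \ref{graph}, after a translation.
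\end{proof}

\section{The asymptotic boundary for $H<1$}\label{small}
In this section $n\geq3$, and $X$ is a complete noncompact solution with $H_n\leq H<1$. The constants $c$ and $C$ depend only on $n$ and $H$. We use two Liouville theorems.

\begin{itemize}
\item[(L1)] A conformal immersion into $\Sn$ of a complete manifold with nonnegative scalar curvature is injective, and the boundary of its image has zero Newtonian capacity. This is the theorem of Schoen--Yau \cite{SY}, completed by Lesourd--Unger--Yau \cite{LUY} and Chodosh--Li \cite{CL}.

\item[(L2)] Let $\Phi$ be an orthogonally invariant, elliptic $C^1$ function on an invariant convex open set of symmetric matrices. A $C^2$ conformal metric on all of $\R^n$ with nonnegative scalar curvature and $\Phi(B)$ constant is round or flat. This is due to A. Li and Y. Y. Li \cite{LL}.
\end{itemize}

\begin{lemm}\label{inj}
The Gauss map is a diffeomorphism onto a dense open set $\Omega=\Sn\setminus\Lambda$, and $\Lambda$ has at least two points.
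\end{lemm}
\begin{proof}
We have $b_i=(\ka_i-1)/(\ka_i+1)$, which is a concave function of $\ka_i\geq0$. Hence
\be\label{scal}
\tr B\leq-n\,\frac{1-H}{1+H}<0,
\ee
and the complete metric $\hg$ has positive scalar curvature. By (L1), $\vp$ is injective. Its image is dense, because a set of zero capacity does not disconnect $\Sn$.

Since $M$ is noncompact, $\Lambda\neq\emptyset$. If $\Lambda$ were one point, (L2) applied to \eqref{dual} would make $\hg$ round or flat on $\R^n$. The first is incomplete, and the second has $H=1$.
\end{proof}

Choose any chart with $0,\infty\in\Lambda$. Lemma \ref{graph} applies, and in particular $X$ is properly embedded. Keep the notation of that lemma, and put
\[s=-\ip NE,\qquad m=d(H)+1,\qquad \lambda=\sqrt{\frac{n-m}m}.\]
Then $1\leq m<n/2$, $\lambda>1$ and $2\sqrt{m(n-m)}=nH$. In the next lemma, volumes and derivatives refer to the induced metric $g$.

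\begin{lemm}\label{volume}
For $R\geq1$ we have $\Vol\{R\leq t<2R\}\leq CR^{m-1}$.
\end{lemm}
\begin{proof}
The identities $\Delta X=-nX+nHN$ and $\ip EE=-1$ give
\[\Delta t=nHs-nt,\qquad |\nabla t|^2=s^2-t^2-1 .\]
Therefore
\[\begin{aligned}
\operatorname{div}\big(t^{-m}\nabla t\big)&=t^{-m-1}\big(m-ms^2+nHst-(n-m)t^2\big)\\
&=m\,t^{-m-1}\big(1-(s-\lambda t)^2\big).
\end{aligned}\]
Let $J(R)=\int_{\{t<R\}}t^{-m-1}$. Since $t$ is proper and positive, every regular value $R$ satisfies the monotonicity formula
\be\label{mono}
R^{-m}\int_{\{t=R\}}|\nabla t|+m\int_{\{t<R\}}t^{-m-1}(s-\lambda t)^2=mJ(R).
\ee
By \eqref{mono} and the coarea formula,
\[\int_{\{R\leq t<2R\}}\Big(|\nabla t|^2+(s-\lambda t)^2\Big)\leq CR^{m+1}J(2R).\]
We have $s\geq t$ and $\lambda>1$. So $s^2-t^2$ and $(s-\lambda t)^2$ are nonnegative, and their sum is at least $ct^2$. The integrand is thus at least $ct^2-1$. For $R\geq R_0(n,H)$ it follows that
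\be\label{vol}
\Vol\{R\leq t<2R\}\leq CR^{m-1}J(2R),
\ee
and hence $J(2R)-J(R)\leq CR^{-2}J(2R)$. Enlarging $R_0$ and iterating, we find $J(R)\leq CJ(R_0)$ for all $R$.

Finally $g\leq\hg=\rho^2g_{\Sn}$, and $\vp$ is injective. So \eqref{height} gives $\Vol\{t<2R_0\}\leq C$ and $J(R_0)\leq C$. The lemma follows from this and \eqref{vol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
It remains to prove \eqref{dim}. Let $x_1,\dots,x_k$ be points of $\Lambda\cap\{|x|\leq1\}$ that are $r$-separated, where $r\leq1$. We claim that
\be\label{count}
k\leq Cr^{-d(H)} .
\ee

\textbf{Step 1.} We find $y_i\in\Omega$ with $|y_i-x_i|<r/4$ and $cr\leq w(y_i)\leq r/4$. Put $\chi=1-16|x-x_i|^2/r^2$. By \eqref{height}, the function $u-3\log\chi$ tends to $+\infty$ at the boundary of the nonempty set $\Omega\cap\{\chi>0\}$. Let $y_i$ be a minimum point. With Euclidean derivatives, at $y_i$ we have
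\[\begin{aligned}
\tr W[u]=2\Delta u+(n-2)|Du|^2&\geq\frac{6\Delta\chi}\chi+\frac{3|D\chi|^2}{\chi^2}\\
&=\frac{192}{r^2}\Big(\frac{1-\chi}{\chi^2}-\frac n\chi\Big)\geq-\frac C{r^2}.
\end{aligned}\]
On the other hand $\tr W[u]=w^{-2}\tr B\leq-cw^{-2}$ by \eqref{scal}. So $w(y_i)\geq cr$. The upper bound is part of \eqref{height}.

\textbf{Step 2.} The Euclidean balls with centre $y_i$ and radius $w(y_i)/2$ lie in $\Omega$ and are disjoint. Since $|Dw|\leq1$, the function $w$ is comparable to $r$ on each of them. By \eqref{pinch}, each has $g$-volume at least $c$. By \eqref{height}, $c/r\leq t\leq C/r$ on them. Lemma \ref{volume} now gives \eqref{count} for small $r$, and for the remaining $r$ it is trivial.

\textbf{Step 3.} The constant in \eqref{count} does not depend on the chart. By translation and dilation, in any chart with $\infty\in\Lambda$, an $r$-separated subset of $\Lambda$ in a Euclidean ball of radius $R>r$ has at most $C(R/r)^{d(H)}$ points. The set $\Lambda$ is the union of two compact sets, each of which omits a point of $\Lambda$. On each of these a suitable chart is bi-Lipschitz, and \eqref{dim} follows.
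\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A compact solution is a totally umbilic sphere by \cite{Mo1}. Suppose that $M$ is noncompact. Since $d(H_n)=0$, Step 3 above shows that $\Lambda$ is finite. It has at least two points by Lemma \ref{inj}, so $M\cong\Sn\setminus\Lambda$ has at least two ends. By Montiel's theorem \cite{Mo2}, $X$ is a hyperbolic cylinder.
\end{proof}

\end{document}
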